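# Inverting the spin resummation of heavy quarkonium photoproduction: from the cross section to the gluonic gravitational form factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gluonic gravitational form factors (GFFs) are extracted from heavy quarkonium photoproduction by keeping only spin-2 exchange. A recent holographic resummation of all even spins found this approximation to be uncontrolled. We obtain the resummed amplitude without modeling the higher spins. If the amplitude is analytic below the production threshold and its phase does not wind, the $J/\psi$ cross section at $t=-2.23\ \mathrm{GeV}^2$ fixes it in closed form, from threshold to the Regge limit. The form factor $A_g$ then obeys an exact sum rule, which survives as a sharp upper bound without the phase condition. The sum rule has a convergent expansion with ratio $0.10$, whose first term is an energy average of the usual extraction. Explicit error bounds cover neighboring $t$. The ratio $D_g/A_g$ cannot be determined from this cross section without phase information.

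---

***Introduction.*** The form factors $A_g(t)$ and $D_g(t)$ describe the momentum and stress carried by gluons in the proton. They are being extracted from JLab data on $J/\psi$ photoproduction [2], with the amplitude reduced to spin-2 exchange in holographic QCD [3] or to the leading moment of the gluon generalized parton distribution (GPD) [4]. The error of this reduction has been estimated in GPD models, where the moment series is only asymptotic [5,6]. Recent fits also show strong degeneracies between scalar and spin-2 terms [7].

Mamo, Tezgin and Weiss [1] summed all even spins in a holographic model with the Brower–Polchinski–Strassler–Tan (BPST) pomeron [8], and described the cross section from JLab to HERA. They concluded that spin-2 exchange does not begin a controlled expansion and that adding $j=4,6,\ldots$ does not help. They also found no model-independent link between the pomeron and the spin-2 residue in their representation. Corrections to the extraction would then have to come from a model.

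***One amplitude, fixed by its modulus.*** We show that such a link exists once the amplitude has a threshold. The holographic residues grow factorially, so their series diverges at every energy (Sec. II of the Supplemental Material, SM). No amplitude whose cut starts at the production threshold has such residues. Imposing the threshold makes the resummation unique and lets us invert it.

Our tool is the representation of an analytic function by its modulus. It is well known for the pion form factor, including a mixed phase–modulus version and a threshold sum rule [9], and is related to the bounds of Meiman and Okubo [10]. Fixed-$t$ analyticity is also a classical way to remove phase ambiguities [11]. Earlier dispersive treatments of $J/\psi$ production start instead from a model or parametrization of the imaginary part [5,12].

The new elements are the determination of the amplitude's zero from its spin content, the resulting sum rule for $A_g$, and its error bounds. Derivations are given in the SM. All quoted numbers are values of closed formulas; we perform no fit.

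***Spin exchanges and assumptions.*** As in Ref. [1], we describe $\gamma p\to Vp$ by one amplitude, with $d\sigma/dt=|\mathcal M|^2/[16\pi(s-m_N^2)^2]$. Let $\nu=(s-u)/2$, so that the skewness is $\eta=M_V^2/2\nu$. The skewness factors $\hat d_j$ of Ref. [1] turn the spin sum into a Legendre series,

$$
\mathcal M=\sum_{j=2,4,\ldots}\beta_j\Big(\frac{\nu}{\kappa_N^2}\Big)^{j}\hat d_j=\sum_{j=2,4,\ldots}b_jP_j(x),\qquad x=\frac{\nu}{\nu_S},\qquad \nu_S=\frac{m_NM_V^2}{\sqrt{m_S^2-t}}. \tag{1}
$$

We write $\nu^j$ where Ref. [1] has $s^j$. The two agree at high energy, and only the former is even under $s\leftrightarrow u$. The spin-2 term is

$$
\beta_2=\mathcal I_V(2)A_g,\qquad \hat d_2=1+\eta^2\frac{D_g}{A_g},\qquad \frac{D_g}{A_g}=-\frac{4\nu_S^2}{3M_V^4}. \tag{2}
$$

Here $\kappa_N$ is a mass scale and $\mathcal I_V(2)$ is the impact factor. Numerical values use $m_S=0.630$ GeV, fitted in Ref. [1] to lattice data [13]. The residues with $j\ge4$ are arbitrary.

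Let $\nu_0$ correspond to the threshold $s=(M_V+m_N)^2$, and take $t$ such that $\nu_S<\nu_0$. We use three assumptions.

- **(A) Analyticity.** $\mathcal M$ is analytic in $\nu^2$ apart from the cut $\nu^2\ge\nu_0^2$. It is real below the cut, continuous up to it, and $o(|\nu|^2)$ at infinity.
- **(S) Spin content.** There is no $j=0$ exchange, as in Ref. [1].
- **(P) Phase.** $\mathcal M$ has no zero on the cut. Its phase $\delta$, followed continuously from $\delta(\nu_0)=0$, obeys $|\delta|\le\pi$.

Assumption (A) neglects the OZI-suppressed light-hadron states and the $\eta_cN$ channel, as does the dispersion relation of Gryniuk and Vanderhaeghen [12]. Its growth condition holds for a pomeron intercept $j_0<2$. The phase bound in (P) holds, for example, whenever $\operatorname{Im}\mathcal M$ keeps one sign.

At fixed $t$ the physical region is $\nu\ge\nu_1$, where

$$
\nu_1^2-\nu_0^2=(M_V+m_N)^2\,\frac{(t-t_{\rm th})^2}{-t},\qquad t_{\rm th}=-\frac{m_NM_V^2}{M_V+m_N}. \tag{3}
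$$

At $t=t_{\rm th}$, which is $-2.23\ \mathrm{GeV}^2$ for the $J/\psi$, the cross section therefore gives $|\mathcal M|$ on the entire cut. We treat this value first.

***Resummed amplitude in closed form.*** Define $k=\sqrt{1-\nu^2/\nu_1^2}$ with $\operatorname{Re}k>0$. The physical region is $k=-iq$ with $q=\sqrt{\nu^2/\nu_1^2-1}$. The cross section determines the function

$$
F(k)=\exp\left[\frac{2k}{\pi}\int_0^\infty dq\,\frac{\ln|\mathcal M(q)|}{q^2+k^2}\right]. \tag{4}
$$

Under (A), (S) and (P) the amplitude has exactly one zero in the $\nu^2$ plane, and (SM Sec. III)

$$
\mathcal M=\frac{k_*-k}{k_*+k}\,F(k),\qquad \int_0^1dx\,\frac{k_*-k}{k_*+k}\,F(k)=0 . \tag{5}
$$

The second equation is assumption (S), and it has a unique solution $k_*$. The integral covers $k_S\le k\le1$, where $k_S=\sqrt{1-\nu_S^2/\nu_1^2}=0.811$. Given $m_S$, the cross section thus fixes the phase and every $b_j$, up to one overall sign.

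In terms of the effective spin $\alpha=d\ln|\mathcal M|/d\ln\nu$, the phase is

$$
\delta(q)=2\arctan\frac{q}{k_*}-\frac1\pi\int_0^\infty\frac{q'dq'}{1+q'^2}\,\alpha(q')\ln\left|\frac{q'+q}{q'-q}\right| . \tag{6}
$$

It vanishes at threshold. If $\alpha\to j_0$, as for the BPST cut, it tends to the Regge value $\pi(1-j_0/2)$.

Equation (5) can also be applied, at any $t<0$, to any smooth positive parametrization of the cross section with Regge growth. The result reproduces that parametrization identically, so the quality of a global fit is unchanged. Unlike the holographic amplitude, it is crossing symmetric, is real below threshold, and is the analytic continuation of a convergent spin series. Its spin-2 residue is an output.

***Sum rule for the spin-2 form factor.*** Projecting Eq. (5) on $P_2$ gives our main result,

$$
\boxed{\;\mathcal I_V(2)\,A_g=\frac{15\,\kappa_N^4}{2\,\nu_S^2}\int_0^1dx\,P_2(x)\,\frac{k_*-k}{k_*+k}\,F(k)\;} \tag{7}
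$$

All spins are included, and the pomeron enters through the high-energy part of Eq. (4). The sum rule has two further properties (SM Sec. IV).

First, without (P) its right side is still an upper bound on $|\mathcal I_V(2)A_g|$, attained only by $\pm$ the amplitude (5). Resonances and complex zeros can only lower the residue at a given cross section.

Second, the right side is monotone and homogeneous in $|\mathcal M|$. A relative error of at most $\epsilon$ in $|\mathcal M|$ causes a relative error of at most $\epsilon$ in $A_g$. This also controls contributions neglected in (A): if they are at most a fraction $\epsilon$ of the physical amplitude, the residue of the rest is recovered to that accuracy.

***Controlled expansion.*** Let $A^{\rm eff}(\nu)$ be the value that pure spin-2 exchange would extract at a single energy. Define it and an energy average by

$$
A^{\rm eff}=\frac{|\mathcal M|}{\mathcal I_V(2)(\nu/\kappa_N^2)^2\,\hat d_2},\qquad
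\langle f\rangle=\frac2\pi\int_0^{\pi/2}d\varphi\;f\Big(\nu=\frac{\nu_1}{\cos\varphi}\Big). \tag{8}
$$

Photon lab energies below 12, 22 and 100 GeV carry 61%, 83% and 97% of the weight.

Let $A_N$ be the result of Eq. (7) when only the Fourier moments $\langle\cos(2n\varphi)\ln A^{\rm eff}\rangle$ with $n\le N$ are kept. Then (SM Sec. V A)

$$
A_0=\exp\langle\ln A^{\rm eff}\rangle,\qquad
\left|\ln\frac{A_g}{A_N}\right|\le\frac{1-k_S}{\sqrt2\,k_S^{3/2}}\left(\frac{1-k_S}{1+k_S}\right)^{N}\Sigma , \tag{9}
$$

where $\Sigma$ is the standard deviation of $\ln A^{\rm eff}$ in the average (8). For the $J/\psi$ the bound is below $0.19\,(0.105)^N\Sigma$.

Spin-2 extraction, averaged geometrically over energy, is therefore the first term of a convergent expansion. For a pomeron-like falloff $A^{\rm eff}\propto\nu^{-0.7}$ one has $\Sigma=0.64$, and the bounds for $N=0$ and $1$ are $0.12$ and $0.013$.

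***Spin-2 fits vs. the resummed amplitude.*** We can now bound the error of a conventional fit. Suppose that spin-2 exchange with $A_g=A^{\rm fit}$ describes $|\mathcal M|$ up to $\nu_c$, and that $A^{\rm eff}$ falls between two powers afterwards:

$$
e^{-\epsilon}\min\{1,(\nu_c/\nu)^{\gamma_+}\}\le \frac{A^{\rm eff}}{A^{\rm fit}}\le e^{\epsilon}\min\{1,(\nu_c/\nu)^{\gamma_-}\},\qquad 0\le\gamma_-\le\gamma_+ . \tag{10}
$$

Then (SM Sec. V B)

$$
\gamma_-L_--\epsilon\le\ln\frac{A^{\rm fit}}{A_g}\le\gamma_+L_++\epsilon , \tag{11}
$$

with explicit constants $L_\pm$ of order $\nu_1/\nu_c$. Table I gives two benchmarks. The error is controlled by the length of the energy range over which the spin-2 shape holds. Closeness to threshold gives no such control.

**Table I.** Bounds for the $J/\psi$, rounded outward. The last column assumes $\epsilon=0$ and $\gamma_\pm=2-j_0=2/\sqrt\lambda$, with $\lambda=8.13$ from Ref. [1].

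| $E_\gamma$ at $\nu_c$ | $L_-$ | $L_+$ | $A^{\rm fit}/A_g$ |
|---|---|---|---|
| 12 GeV | 0.284 | 0.399 | 1.22 – 1.33 |
| 22 GeV | 0.134 | 0.178 | 1.09 – 1.14 |

***Other momentum transfers.*** For $t\ne t_{\rm th}$ the short interval $\nu_0<\nu<\nu_1$ is not measured. If $|\delta|\le\delta_0$ there, the value $A^{\rm SR}$ given by Eq. (7) obeys (SM Sec. V C)

$$
\left|\ln\frac{A_g}{A^{\rm SR}}\right|\le c(t)\,\delta_0,\qquad c(t)=\frac{1+k_S}{2\pi k_S}\ln\frac{k_S+k_0}{k_S-k_0},\qquad k_0=\sqrt{1-\frac{\nu_0^2}{\nu_1^2}} . \tag{12}
$$

A phase below $10^\circ$ in this interval limits the error to 10% for every entry of Table II.

**Table II.** The unmeasured interval for the $J/\psi$. It starts at $E_\gamma=8.21$ GeV. The values of $c(t)$ are rounded up.

| $-t$ (GeV$^2$) | 1 | 1.5 | 2.23 | 3 | 4 |
|---|---|---|---|---|---|
| $E_\gamma$ at $\nu_1$ (GeV) | 8.82 | 8.36 | 8.21 | 8.30 | 8.59 |
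| $k_0$ | 0.441 | 0.237 | 0 | 0.193 | 0.383 |
| $k_S$ | 0.737 | 0.765 | 0.811 | 0.850 | 0.888 |
| $c(t)$ | 0.52 | 0.24 | 0 | 0.17 | 0.32 |

***$D$-term and scattering length.*** Return to $t=t_{\rm th}$ and let $0\le\alpha\le4$. Equation (5) then gives an amplitude obeying (A), (S) and (P) for every $\nu_S<\nu_0$, always with the same cross section. Even perfect data at all energies allow any ratio $0<-D_g/A_g<1.3$, while the lattice value is $0.45$. A ratio obtained from the energy dependence alone reflects the assumed form of the higher spins.

The form factor $A_g$ is much less affected. Changing the ratio from its lattice value to zero, or to twice that value, changes $A_0$ by at most 7%.

One phase measurement removes the degeneracy. Elastic unitarity gives $\delta\simeq ap$ at small final-state momentum $p$, where $a$ is the $J/\psi$–nucleon scattering length, taken spin independent and positive for attraction. Equation (6) then yields a second sum rule (SM Sec. V D),

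$$
a=0.214\ {\rm fm}\times\Big(\frac{2}{k_*}-\langle\alpha\rangle\Big). \tag{13}
$$

It involves no vector meson dominance and does not need (S). A known $a$ fixes $k_*$ and hence the whole amplitude, even in the presence of a scalar exchange.

Conversely, (S) with the lattice $m_S$ implies $2.07<2/k_*<2.18$, so Eq. (13) tests the assumptions. The lattice value $a\gtrsim0.3$ fm [14] would require $\langle\alpha\rangle\lesssim0.8$, close to the value $0.73$ for an energy-independent $d\sigma/dt$. If that scattering length is confirmed and $d\sigma/dt$ rises substantially at $t_{\rm th}$, a scalar exchange is present or another of our inputs fails.

***Implications for GFF extraction.*** Equations (7)–(12) replace the modeling of higher spins by an integral over data with explicit error bounds. They call for measurements at $-t\approx2\ \mathrm{GeV}^2$ over a wide energy range.

Two inputs are taken over from Ref. [1] and are not controlled here. One is the use of a single amplitude; further incoherent helicity amplitudes would preserve only the upper bound. The other is the identification (2) of the $j=2$ wave with $A_g$, including the normalization $\mathcal I_V(2)$. In collinear QCD, operators of higher spin also feed this wave [5], and it is the wave itself that Eq. (7) determines.

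***From $J/\psi$ to $\Upsilon$.*** For the $\Upsilon$, $t_{\rm th}=-8.08\ \mathrm{GeV}^2$ and $k_S=0.870$. The bound in Eq. (9) improves to $0.12\,(0.07)^N\Sigma$. In the heavy-quark limit $1-k_S\simeq2m_N/M_V$, so the geometric mean $A_0$ becomes exact at bounded $\Sigma$.

***Summary.*** Under (A), (S) and (P), the sum of all even-spin exchanges is given in closed form by the cross section at the threshold momentum transfer. The spin-2 form factor follows from a stable sum rule with a geometrically convergent expansion. The $D$-term needs phase information, which the scattering length can supply.

---

# Supplemental Material

## I. Kinematics

This section collects the kinematic relations. We abbreviate $M=M_V$ and $m=m_N$, and use $M_{J/\psi}=3.0969$ GeV, $M_\Upsilon=9.4603$ GeV and $m=0.9383$ GeV. From $s+t+u=2m^2+M^2$,

$$
2\nu=2(s-m^2)-M^2+t=4mE_\gamma-M^2+t,\qquad 2\nu_0=M^2+4Mm+t. \tag{S1}
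$$

The physical region is $\eta^2\le-M^4t/[(4m^2-t)(M^2-t)^2]$ [1], that is,

$$
\nu\ge\nu_1=\tfrac12(M^2-t)\sqrt{1-4m^2/t}. \tag{S2}
$$

Subtracting the squares gives Eq. (3). At $t_{\rm th}$, $2\nu_0=2\nu_1=M(M+2m)^2/(M+m)$, which is $18.98\ \mathrm{GeV}^2$ for the $J/\psi$. We also define

$$
z_1=\frac{\nu_S^2}{\nu_1^2}=\frac{4m^2M^4(-t)}{(4m^2-t)(M^2-t)^2(m_S^2-t)}<1,\qquad k^2=1-z_1x^2,\qquad k_S^2=1-z_1, \tag{S3}
$$

$$
\zeta_S=\frac{1-k_S}{1+k_S},\qquad \theta=\frac{\zeta_S}{1-\zeta_S}=\frac{1-k_S}{2k_S},\qquad k_2^2=1-\frac{z_1}{3}. \tag{S4}
$$

For the $J/\psi$ at $t_{\rm th}$, $z_1=0.342$, $\zeta_S=0.1043$, $\theta=0.1165$ and $k_2=0.941$. The condition $\nu_S<\nu_0$ holds throughout $0.4\le-t\le16\ \mathrm{GeV}^2$.

## II. The spin series

### A. Legendre form and convergence

Here we relate the spin sum to $t$-channel partial waves, a standard connection for GPD moments [15]. The factor of Ref. [1] is $\hat d_j={}_2F_1(-\tfrac j2,\tfrac{1-j}2;\tfrac12-j;x^{-2})$. For even $j$,

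$$
P_j(x)=\ell_j\,x^j\hat d_j,\qquad \ell_j=2^{-j}\binom{2j}{j},\qquad b_j=\frac{\beta_j}{\ell_j}\Big(\frac{\nu_S}{\kappa_N^2}\Big)^j . \tag{S5}
$$

A function analytic on $[-1,1]$ has a Legendre series that converges inside the largest ellipse of analyticity with foci $\pm1$ [16]. Under (A), the series (1) therefore converges for $|\nu|<\nu_0$ on the real axis, and

$$
b_j=(2j+1)\int_0^1dx\,P_j\mathcal M,\qquad \limsup_{j\to\infty}|\beta_j|^{1/j}\le\frac{2\kappa_N^2}{\nu_0+\sqrt{\nu_0^2-\nu_S^2}} . \tag{S6}
$$

The physical amplitude is the unique analytic continuation of this sum. Assumption (S) reads $\int_0^1dx\,\mathcal M=0$.

### B. Divergence of the holographic series

The residues of Ref. [1] are $\beta_j=\mathcal I_V(j)A_g(t,j)$. With $r=\kappa_V/\kappa_N$, $a_K=-t/8\kappa_N^2$, $\tau=3$ and $\Delta=2+[2\sqrt\lambda(j-j_0)]^{1/2}$, they can be written

$$
\mathcal I_V=\frac{N_V}{2\Delta}\,\Gamma\Big(\frac{j+\Delta}2\Big)r^{\,j+10-3\Delta},\qquad
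A_g=\frac{A_g(0)\,\Gamma(a_K+\frac\Delta2)}{2\,\Gamma(\tau)}\big[(\tau-1)T_0+T_1\big], \tag{S7}
$$

$$
T_n=\Gamma(v_n)\,\Gamma(v_n+\Delta-2)\;{}_2\tilde F_1\big(2+a_K-\tfrac\Delta2,\,v_n;\,v_n+a_K+\tfrac\Delta2;\,-1\big),
$$

where $v_n=\tfrac12(j-\Delta)+\tau+n$.

For large $j$ we have $v_n>0$, and the first parameter of ${}_2\tilde F_1$ is negative. Euler's integral then gives ${}_2\tilde F_1\ge1/\Gamma(v_n+a_K+\Delta/2)$. All factors are positive and $\Delta=\mathcal O(\sqrt j)$, so Stirling's formula gives

$$
\ln\beta_j\ge j\ln\frac{rj}{2e}-\mathcal O(\sqrt j\,\ln j). \tag{S8}
$$

This violates Eq. (S6).

For $x\ge1$, Laplace's integral and Jensen's inequality give $P_j(x)\ge x^j$. Since $\ell_j\le2^j$, it follows that $\hat d_j\ge2^{-j}$. The terms $\beta_j(s/\kappa_N^2)^j\hat d_j$ therefore grow without bound at every physical $(s,t)$. The same holds with $\nu$ in place of $s$.

## III. Reconstruction of the amplitude

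This section derives Eq. (5) for general $t$. An *outer* function on a half-plane is a zero-free function whose log-modulus is the Poisson integral of its boundary values. Equation (4) defines the outer function with modulus $|\mathcal M|$. We use four standard facts [17].

1. A bounded analytic function $f\not\equiv0$ has a Poisson-integrable boundary log-modulus, and $|f|$ is at most the modulus of the corresponding outer function.
2. A zero-free analytic function with bounded argument is outer.
3. If $g$ is analytic with $|g|<1$ for $\operatorname{Re}k>0$, then $2k|g'(k)|\le1-|g(k)|^2$ for $k>0$ (Schwarz–Pick).
4. An analytic function with nonnegative real part for $\operatorname{Im}w>0$ is bounded by $C(1+|w|^2)/\operatorname{Im}w$.

### A. Number of zeros

Assume (A) and (P), and choose the sign so that $\mathcal M(\nu_0)>0$. Put $w=\nu^2$ and $w_i=\nu_i^2$, and form the Omnès function

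$$
\Omega(w)=\exp\left[\frac w\pi\int_{w_0}^\infty\frac{\delta(w')\,dw'}{w'(w'-w)}\right],\qquad \Pi=\frac{\mathcal M}{\Omega}. \tag{S9}
$$

In the upper half-plane, $\arg\Omega$ is the Poisson integral of the bounded continuous function $\delta$, extended by zero below $w_0$. Hence $|\arg\Omega|\le\pi$, and $\arg\Pi\to0$ at every point of the cut. By the reflection principle, $\ln\Pi$ continues analytically across the cut. Thus $\Pi$ is a real entire function, positive on $[w_0,\infty)$.

Fact 4, applied to $\Omega^{-1/2}$, gives $|\Pi|\le C(1+|w|)^5|\operatorname{Im}w|^{-2}$. Averaging the subharmonic function $\ln|\Pi|$ over unit disks removes the last factor, so $\Pi$ is a polynomial.

On the negative axis, $\delta\le\pi$ gives $\Omega(-y)\ge(1+y/w_0)^{-1}$. Since $\mathcal M(-y)=o(y)$, we find $\Pi(-y)=o(y^2)$. The degree of $\Pi$ is therefore at most one, and

$$
\Pi\propto k_*^2-k^2\quad\text{with }k_*>k_0,\qquad\text{or}\qquad \Pi=\text{const}. \tag{S10}
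$$

We denote the second case by $k_*=\infty$. Under (S), $\mathcal M$ changes sign on $0<x<1$, so $k_S<k_*<1$.

### B. Modulus representation

The unmeasured interval is $0<k<k_0$. Define

$$
B(k)=\frac{k_*-k}{k_*+k},\qquad G(k)=\exp\left[\frac1\pi\int_0^{k_0}dk'\,\frac{2k\,\delta(k')}{k^2-k'^2}\right]. \tag{S11}
$$

Both have modulus one for imaginary $k$. Split the integral (S9) at $w_1$, and call the factor from $w'>w_1$ $\Omega_1$. Using $w'-w=w_1(k^2-k'^2)$ in the other part gives

$$
\frac{\Omega}{G}=\text{const}\times\Omega_1\exp\left[-\frac2\pi\int_0^{k_0}\frac{\delta(k')\,dk'}{k+k'}\right]. \tag{S12}
$$

The right side is analytic and zero free for $\operatorname{Re}k>0$, with argument bounded by $2\pi$. The quotient $\Pi/B$, which is constant or proportional to $(k_*+k)^2$, has the same properties.

By Fact 2, $\mathcal M/(BG)$ is outer. It is positive for large real $k$ and has boundary modulus $|\mathcal M|$, so it equals $F$. Therefore

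$$
\mathcal M=B\,F\,G. \tag{S13}
$$

At $t_{\rm th}$ we have $G=1$, which is Eq. (5).

### C. Converse and phase

Let $|\mathcal M|>0$ be prescribed for $\nu\ge\nu_1$, with bounded $\alpha$ and $|\mathcal M|\le C\nu^{2-\epsilon}$ for some $\epsilon>0$. Integrating Eq. (4) by parts gives

$$
\ln F(k)=\ln|\mathcal M(\nu_1)|+\frac2\pi\int_0^\infty\frac{q\,dq}{1+q^2}\,\alpha(q)\arctan\frac kq . \tag{S14}
$$

This is continuous up to the cut. For $\alpha\equiv1$ it gives $F\propto1+k$, so comparison of Poisson integrals yields $|F|\le C'|1+k|^{2-\epsilon}$. For any $\nu_S<\nu_1$, the function $BF$ with $k_*$ from Eq. (5) thus satisfies (A) and (S). The construction is made separately at each $t$ and does not impose analyticity in $t$.

Taking $k\to-iq$ in Eq. (S14) gives Eq. (6), a form of Bode's relation [18]. The kernel multiplying $\alpha$ there is positive, and the case $\alpha\equiv1$ shows that its integral is $\arctan q$. As $q\to\infty$ its weight leaves every bounded interval, which gives the Regge phase.

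If $0\le\alpha\le4$, then $k_*<1$ implies

$$
-\pi<-2\arctan q\le\delta(q)<\pi .
$$

So (P) holds for every $\nu_S$. This proves the degeneracy in $D_g/A_g$ stated in the main text.

## IV. The spin-2 projection

This section establishes the inequalities behind the error bounds. Let $W>0$ be continuous on $[k_S,1]$. The integral $\int_0^1dx\,BW$ increases strictly with $k_*$. It is negative at $k_*=k_S$ and positive at $k_*=1$, so it has a unique zero. Call the corresponding factor $B_W$, note that $|B_W|\le\zeta_S$ on the interval, and define

$$
\Lambda[W]=5\int_0^1dx\,P_2\,B_WW . \tag{S15}
$$

By Eq. (S13), $b_2=\Lambda[FG]$. Together with Eq. (S5), this gives Eq. (7).

### A. Extremal property

Let $g$ be real and differentiable on $[k_S,1]$, with $|g|<1$, $2k|g'|\le1-g^2$ and $\int_0^1dx\,gW=0$. We claim that

$$
\Big|\,5\int_0^1dx\,P_2\,gW\Big|\le\Lambda[W], \tag{S16}
$$

with equality only for $g=\pm B_W$. The proof counts sign changes, as in the extremal problems of Ref. [19].

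Since $\operatorname{artanh}B_W=\frac12\ln(k_*/k)$,

$$
\frac{d}{dk}\big(\operatorname{artanh}B_W-\operatorname{artanh}g\big)=-\frac1{2k}-\frac{g'}{1-g^2}\le0 .
$$

The difference is therefore nondecreasing in $x$. Because $\int dx\,(B_W-g)W=0$, it vanishes at some $x_c$. The polynomial $P_2$ is strictly increasing on $[0,1]$, so

$$
\int_0^1dx\,[P_2(x)-P_2(x_c)]\,(B_W-g)\,W\ge0,
$$

with equality only if $g=B_W$. The constant $P_2(x_c)$ drops out. Repeating the argument for $-g$ proves Eq. (S16).

*Upper bound without (P).* At $t_{\rm th}$, (A) makes $\mathcal M/(1+k)^2$ bounded for $\operatorname{Re}k>0$. By Fact 1, $g=\mathcal M/F$ obeys $|g|\le1$, and (S) excludes $g\equiv\pm1$. Fact 3 and Eq. (S16) give $|b_2|\le\Lambda[F]$. Equality forces $\mathcal M=\pm BF$.

*Monotonicity.* If $|\tilde{\mathcal M}|\le|\mathcal M|$ in the physical region, then $|\tilde F|\le|F|$ for $\operatorname{Re}k>0$. Apply Eq. (S16) with $W=F$ and $g=B_{\tilde F}\tilde F/F$ to get $\Lambda[\tilde F]\le\Lambda[F]$. Also $\Lambda[cW]=c\Lambda[W]$ for constant $c>0$. These two properties give the stability statement below Eq. (7).

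### B. Comparison of two weights

For continuous $h$ on $[k_S,1]$, write $\operatorname{osc}h=\max h-\min h$. We claim that

$$
\min h-\theta\operatorname{osc}h\;\le\;\ln\frac{\Lambda[We^h]}{\Lambda[W]}\;\le\;\max h+\theta\operatorname{osc}h . \tag{S17}
$$

Put $U=W/(k_*+k)^2$, so that $B_WW=z_1(x^2-x_*^2)U$, where $x_*$ corresponds to $k_*$. The condition on $k_*$ says that $x_*^2$ is the mean of $x^2$ with weight $U$. Therefore

$$
\Lambda[W]=\frac{15}{2}z_1\min_c\int_0^1dx\,(x^2-c)^2\,U . \tag{S18}
$$

This expression is positive, homogeneous and monotone in $U$. It suffices to bound the change of $\ln U$ pointwise.

Follow the path $W_\sigma=We^{\sigma h}$ for $0\le\sigma\le1$. Use $\partial B/\partial\ln k_*=(1-B^2)/2$, and let $\bar h$ be the midpoint of the range of $h$. Differentiating $\int dx\,BW_\sigma=0$ gives

$$
\left|\frac{d\ln k_*}{d\sigma}\right|=\frac{2\left|\int dx\,B\,(h-\bar h)W_\sigma\right|}{\int dx\,(1-B^2)W_\sigma}\le\frac{\zeta_S}{1-\zeta_S^2}\operatorname{osc}h . \tag{S19}
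$$

Since $2k_*/(k_*+k)=1+B$, we have $d\ln U/d\sigma=h-(1+B)\,d\ln k_*/d\sigma$. The last term is at most $\theta\operatorname{osc}h$ in magnitude. Integrating over $\sigma$ proves Eq. (S17).

## V. Error bounds

### A. Convergent expansion

On the cut, $(\nu/\nu_1)^2\hat d_2=k_2^2+q^2$. The corresponding outer function is $F_2=(k_2+k)^2$. It has $k_*=k_2$, because $k_2^2-k^2=\frac23z_1P_2(x)$. Equation (7) thus becomes

$$
A_g=\frac{\Lambda[F_2e^h]}{\Lambda[F_2]},\qquad h(k)=\frac{2k}\pi\int_0^\infty dq\,\frac{\ln A^{\rm eff}}{q^2+k^2}. \tag{S20}
$$

Set $q=\tan\varphi$ and $\zeta=(1-k)/(1+k)$. The kernel becomes the Poisson kernel of the disk, so

$$
h=c_0+2\sum_{n\ge1}c_n\zeta^n,\qquad c_n=\langle\cos(2n\varphi)\ln A^{\rm eff}\rangle,\qquad 2\sum_{n\ge1}c_n^2=\Sigma^2 . \tag{S21}
$$

Let $h_N$ be the sum up to $n=N$, and let $A_N$ be Eq. (S20) with $h_N$ in place of $h$. Then $A_0=e^{c_0}$.

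On $[k_S,1]$ we have $0\le\zeta\le\zeta_S$. The Cauchy–Schwarz inequality gives

$$
|h-h_N|\le\frac{\sqrt2\,\zeta_S^{N+1}}{\sqrt{1-\zeta_S^2}}\,\Sigma=\frac{1-k_S}{\sqrt{2k_S}}\,\zeta_S^N\,\Sigma . \tag{S22}
$$

By Eq. (S17), $|\ln(A_g/A_N)|$ is at most $1+2\theta=1/k_S$ times this bound, which is Eq. (9).

For $A^{\rm eff}\propto\nu^{-\gamma}$ one has $\Sigma=\gamma\pi/\sqrt{12}$. The leading term can also be written

$$
\mathcal I_V(2)\,A_0=\frac{\kappa_N^4}{\nu_1^2(1+k_2)^2}\exp\langle\ln|\mathcal M|\rangle . \tag{S23}
$$

It depends on $D_g/A_g$ only through $k_2$. For zero, one and two times the lattice ratio, $k_2=1$, $0.941$ and $0.879$, which gives the 7% quoted in the main text.

### B. Finite energy range

By monotonicity it suffices to treat $A^{\rm eff}=\min\{1,(\nu_c/\nu)^\gamma\}$. Put $\rho=\nu_1/\nu_c$ and $q_c=\sqrt{\rho^{-2}-1}$. Integration by parts gives $h=-\gamma H$, with

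$$
H(k)=\frac2\pi\int_{q_c}^\infty\frac{q\,dq}{1+q^2}\arctan\frac kq . \tag{S24}
$$

For $k_S\le k\le1$,

$$
\frac{k_S}{\sqrt{1+q^2}}\le k_S\arctan\frac1q\le\arctan\frac kq\le\frac1q .
$$

Hence $H_-\le H\le H_+$, and Eq. (S17) gives Eq. (11), with

$$
H_-=\frac2\pi k_S\,\rho,\qquad H_+=\frac2\pi\arcsin\rho,\qquad L_\pm=H_\pm\pm\theta\,(H_+-H_-). \tag{S25}
$$

The two rows of Table I have $\rho=0.5715$ and $0.2683$.

### C. Unmeasured interval

The kernel $2k/(k^2-k'^2)$ in Eq. (S11) is positive and decreasing in $k$ for $k>k'$. If $|\delta|\le\delta_0$ on the unmeasured interval, then on $[k_S,1]$ both $|\ln G|$ and $\operatorname{osc}\ln G$ are at most

$$
\frac{\delta_0}\pi\int_0^{k_0}\frac{2k_S\,dk'}{k_S^2-k'^2}=\frac{\delta_0}{\pi}\ln\frac{k_S+k_0}{k_S-k_0}. \tag{S26}
$$

Equation (S17) with $W=F$ and $h=\ln G$, together with $1+\theta=(1+k_S)/2k_S$, gives Eq. (12).

### D. Scattering length

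Take $t=t_{\rm th}$ and bounded $\alpha$, and divide Eq. (6) by $q$. As $q\to0$, the positive kernel multiplying $\alpha$ tends almost everywhere to $2/[\pi(1+q'^2)]$. Its integral, $(\arctan q)/q$, tends to the integral of this limit. By Scheffé's lemma the convergence holds in $L^1$, so $\delta/q\to2/k_*-\langle\alpha\rangle$.

Near threshold, $q^2\simeq2(s-s_{\rm th})/\nu_0$ and $s-s_{\rm th}\simeq p^2(M+m)^2/Mm$. With $\delta\simeq ap$ this gives

$$
a=\frac{2(M+m)^{3/2}}{M(M+2m)\sqrt m}\Big(\frac2{k_*}-\langle\alpha\rangle\Big), \tag{S27}
$$

which is Eq. (13). Assumption (S) was not used.

Finally, assume (S) and $0\le\alpha\le4$. Equation (S14) gives $0\le d\ln F/dk\le4/(1+k)$. Hence $h=\ln(F/F_2)$ obeys $|h'|\le2/(k_2+k_S)$, and $\operatorname{osc}h\le0.216$. Equation (S19) then gives $|\ln(k_*/k_2)|\le0.023$, so that $2.07<2/k_*<2.18$.
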